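\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\left\langle #1\, , \,#2\right\rangle}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\be}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title[Fourier frames and rational scales]{Fourier frames, rational scales, and Pisot numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study frames of exponentials for the Cantor measures $\mu_{\theta,N}$ with scale $\theta>N$ and digits $0,1,\dots,N-1$. We solve the existence problem for every rational scale, and more generally for every scale with a rational power. If $p/q$, in lowest terms, is the first rational power of $\theta$, then $\mu_{\theta,N}$ has a Fourier frame if and only if $N$ divides $p$ or $N\le q$. The frames are built from characters in the Bohr compactification of the line. The converse rests on an entropy estimate for paths in a solenoid, proved with the dimension theory of overlapping systems and the Subspace Theorem. We also find a dimension gap at every irrational Pisot scale: above an explicit critical dimension, which is smaller than one, no equal-weight self-similar measure with integer digits has a Fourier frame. As an application we obtain Bernoulli convolutions without Fourier frames whose contraction ratios increase to $1/2$.
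\end{abstract}
\maketitle \tableofcontents

\section{Introduction}\label{intr}

A probability measure $\mu$ on $\br$ can carry Fourier series in two senses. Put $e(x):=e^{2\pi ix}$ and $e_\lambda(x):=e(\lambda x)$. One may ask that some family $\{e_\lambda\,|\,\lambda\in\Lambda\}$ be an orthonormal basis in $L^2(\mu)$, and then $\mu$ is called {\it spectral}. Or one may ask only that it be a frame. The basic test cases are the measures $\mu_{\theta,N}$ generated by the iterated function system (IFS) $x\mapsto(x+j)/\theta$, $0\le j<N$. For $N=2$ they are the Bernoulli convolutions.

For these measures the first problem is settled. Jorgensen and Pedersen \cite{JP98} found the first singular spectral examples. Dutkay, Han and Jorgensen \cite{DHJ09} treated the overlapping Bernoulli convolutions, and proposed local translations and the Bohr compactification as tools for the subject. Dai \cite{Dai12} and Dai, He and Lau \cite{DHL14} proved that $\mu_{\theta,N}$ is spectral exactly when $\theta$ is an integer divisible by $N$.

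The second problem goes back to Strichartz \cite{St00}, who asked it for the middle-third Cantor measure. That case was answered negatively in 2026 by de Dios Pont, Liehr and Taylor \cite{PLT26} and by Fu, Song and Wang \cite{FSW26}. For $\theta>N$, Fu and Wang \cite{FW26} excluded frames when a power of $\theta$ is an integer not divisible by $N$. Wang and Tang \cite{WT26} extended this to powers $p/q$ with $q\mid N$ and $(N/q)\nmid p$, and they excluded frames for all $\theta<N$. In the other direction, Lai and Wang \cite{LW17} constructed non-spectral Moran measures with frames.

In this paper we answer the following questions. (1) Which rational scales allow a frame? We prove in Theorem \ref{thrat} that, if $\theta>N$ and $p/q$ is the first rational power of $\theta$, in lowest terms, then
$$\mu_{\theta,N}\mbox{ has a Fourier frame}\quad\Longleftrightarrow\quad N\mid p\ \mbox{ or }\ N\le q.$$
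For example, at the scale $15/2$ there are frames for $N=2,3,5$ and none for $N=4,6,7$. None of these six measures is spectral. (2) Can the size of a singular measure alone prevent frames? We prove in Theorem \ref{thpis} that it can, at every Pisot scale $\theta\notin\bz$. If $\rho$ is the largest modulus of the other conjugates of $\theta$, then no equal-weight measure with integer digits and similarity dimension greater than $\log\theta/\log(\theta/\rho)$ has a frame. (3) Are the roots of odd integers the only scales $\theta>2$ at which a Bernoulli convolution has no frame? By Corollary \ref{corber}, there are infinitely many others in $(2,3)$. We do not obtain a classification for all algebraic scales; see the question at the end of the paper.

The arithmetic obstructions in \cite{PLT26,FSW26,FW26,WT26} come from the fact that one zero of the mask forces a second one. For most rational scales nothing of this kind happens. A zero generates an infinite tree of frequencies modulo one, and we have to show that the whole tree is too thin to carry a frame. The preprint \cite{Uy26}, cited in \cite{WT26}, concerns frames for non-spectral Bernoulli convolutions. We have not seen it, and we claim no novelty for the existence of frames when $N=2$.

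\begin{definition}\label{defi1}
A probability measure $\mu$ on $\br$ has a {\it Fourier frame} if there are a countable set $\Lambda\subset\br$ and constants $A,B>0$ such that
\begin{equation}\label{eqframe}
A\|f\|^2\le\sum_{\lambda\in\Lambda}|\ip{f}{e_\lambda}|^2\le B\|f\|^2,\quad(f\in L^2(\mu)).
\end{equation}
For $\theta>1$ and a finite set $\mathcal D\subset\bz$ with $N\ge2$ elements, $\mu_{\theta,\mathcal D}$ is the law of $\sum_{k\ge1}\omega_k\theta^{-k}$, where the {\it digits} $\omega_k$ are independent and uniform on $\mathcal D$. Its {\it mask} is $m(x):=\frac1N\sum_{j\in\mathcal D}e(jx)$. We write $\mu_{\theta,N}$ when $\mathcal D=\{0,\dots,N-1\}$, which is the case everywhere except in section \ref{secpis}.
\end{definition}

The plan is as follows. In section \ref{secbohr} we show how to pass from characters of the Bohr group to frames of true exponentials. Section \ref{secpath} contains the estimate for paths, and is independent of section \ref{secbohr}. The two are combined in section \ref{secrat}, where we prove the classification. Section \ref{secpis} treats Pisot scales.

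\section{Local translations and the Bohr group}\label{secbohr}

The Bohr group $G$ consists of all characters of $\br$, continuous or not. In \cite{DHJ09} it receives the spaces $L^2(\mu)$ of spectral measures. Here we go in the opposite direction. There is more room to arrange orthogonality in $G$ than in $\br$, and we show that what is arranged in $G$ can be imitated by real frequencies.

In this section $\mu=\mu_{\theta,N}$, $\theta>N$, and $d$ is the least positive integer for which $\theta^d$ is rational. We write $\theta^d=p/q$ in lowest terms, so $p>N$. The polynomial $qt^d-p$ is irreducible, because a monic rational factor of degree $k$ has a constant term of modulus $\theta^k$. By Gauss's lemma,
\begin{equation}\label{eqgauss}
\bz\cap\theta\bz[\theta]\subset p\bz.
\end{equation}
In particular, no non-zero difference of two digits lies in $\theta\bz[\theta]$.

\begin{definition}
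Let $K$ be the support of $\mu$. Its convex hull is $[0,1-g]$, where $g:=(\theta-N)/(\theta-1)$, and its gaps have length at most $g/\theta$. For a word $u$ of $n$ digits put $b_u:=\sum_ku_k\theta^{-k}$ and $K_u:=b_u+\theta^{-n}K$. Distinct points $b_u$ are at least $\theta^{-n}$ apart, so distinct {\it cylinders} $K_u$ are at least $g\theta^{-n}$ apart. We therefore identify $L^2(\mu)$ with the $L^2$-space of the digits. Let $H_n$ be the space of functions of $\omega_1,\dots,\omega_n$, and $P_n$ the projection onto it.

We represent $\bt=\br/\bz$ by $[-\frac12,\frac12)$. For a sequence $x=(x_k)_{k\ge1}$ in $\bt$, let $\Pi_x^L$ be the projection onto the space of functions
$$e(\omega_1x_1+\dots+\omega_Lx_L)\,f(\omega_{L+1},\omega_{L+2},\dots).$$
If $\sum|x_k|<\infty$, these projections decrease, as $L\to\infty$, to the projection onto the unit vector $f_x:=\prod_ke(\omega_kx_k)$. We call $x$ {\it admissible} if $px_{k+d}=qx_k$ in $\bt$ for all $k$. By Gauss's lemma again, this means that $e(x_k)=\chi(\theta^{-k})$ for some $\chi\in G$.
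\end{definition}

The first lemma says that $\mu$ has no local translations by non-zero elements of $\bz[\theta]$.

\begin{lemma}\label{lemover}
If $\gamma\in\bz[\theta]\setminus\{0\}$ then $\mu(K\cap(K+\gamma))=0$.
\end{lemma}

\begin{proof}
Suppose not. By martingale convergence there is $s\in K\cap(K+\gamma)$ such that the relative measure of $K+\gamma$ in the cylinder of level $n$ containing $s$ tends to $1$. Let $u$ and $v$ be the first $n$ digits of $s$ and $s-\gamma$, and put $\gamma_n:=\theta^n(\gamma+b_v-b_u)$. Then $|\gamma_n|\le1-g$, and $\gamma_{n+1}-\theta\gamma_n$ is a difference of two digits. By \eqref{eqgauss} and induction, $\gamma_n\in\bz[\theta]\setminus\{0\}$. Hence $|\gamma_n|\ge c:=1/(\theta+1)$ infinitely often, for otherwise $\gamma_{n+1}=\theta\gamma_n$ for all large $n$.

The map $t\mapsto\theta^n(t-b_u)$ sends $K_u$ to $K$ and $K_v+\gamma$ to $K+\gamma_n$. So the image of $K+\gamma$ misses $O(\gamma_n)$, where
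$$O(t):=(t-g,t)\cup(t+1-g,t+1).$$
If $c\le|t|\le1-g$, one of these two intervals contains an endpoint of $[0,1-g]$, or lies in $[0,1-g]$ and is longer than every gap of $K$. Thus $\mu(O(t))>0$. By lower semicontinuity $\mu(O(t))$ is bounded below for such $t$. This contradicts the choice of $s$.
\end{proof}

\begin{definition}
Let $\cC_0$ be the cone of the positive compact operators
$$f\mapsto\int\ip{f}{e_\lambda}e_\lambda\,d\nu(\lambda)$$
on $L^2(\mu)$, where $\nu$ is a finite positive measure on $\br$. Let $\cC$ be the cone of weak limits of sequences in $\cC_0$.
\end{definition}

The next lemma is a standard averaging argument for compact operators.

\begin{lemma}\label{lemnorm}
Let $Q\in\cC$, $\epsilon>0$, and let $V$ be a finite dimensional subspace. There is $T\in\cC_0$ with $\|T\|\le\|Q\|+\epsilon$ and $\|(T-Q)|_V\|\le\epsilon$. Consequently $\cC$ is closed under weak limits of sequences.
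\end{lemma}

\begin{proof}
By uniform boundedness and Mazur's theorem, $Q$ is a strong limit of elements of $\cC_0$ of norm at most some $C$. Let $E_1$ be the projection onto $V$. Choose in turn such elements $T_i$, and finite rank projections $E_{i+1}\ge E_i$, with $\|(T_i-Q)E_i\|\le\epsilon/4$ and $\|T_i(I-E_{i+1})\|\le\epsilon/4$. For a unit vector $f$,
$$\|T_if\|\le\|Q\|+C\|(E_{i+1}-E_i)f\|+\epsilon/2.$$
So $T:=\frac1n\sum_{i\le n}T_i$ has norm at most $\|Q\|+Cn^{-1/2}+\epsilon/2$, and it works for large $n$. If $Q_j\in\cC$ converge weakly, apply this to $Q_j$ with $V=H_j$ and $\epsilon=1/j$. The resulting operators are uniformly bounded and have the same weak limit.
\end{proof}

\begin{proposition}\label{prproj}
If $x$ is admissible then $\Pi_x^L\in\cC$ for all $L\ge0$. In particular $I\in\cC$. If also $\sum|x_k|<\infty$, then the projection onto $f_x$ is in $\cC$.
\end{proposition}

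\begin{proof}
Let $\Gamma_L$ be the group generated by $\theta^{-1},\dots,\theta^{-L}$, and let $W=\sum_\gamma a_\gamma e_\gamma\ge0$ be a trigonometric polynomial with frequencies in $\Gamma_L$. Let $w\ge0$ be the Fej\'er kernel on $\br$ whose Fourier transform is $\Delta(t):=\max(1-|t|/g,0)$. Let $T_M\in\cC_0$ correspond to the measure $(N/\theta)^MW(\lambda)w(\theta^{-M}\lambda)\,d\lambda$. Its integral kernel with respect to $\mu$ is
$$\sum_\gamma a_\gamma N^M\Delta(\theta^M(t-s+\gamma)).$$
An interval of length $2\theta^{-M}$ has measure at most $3N^{-M}$. By Schur's test the $T_M$ are uniformly bounded.

Put $J_M(\gamma):=N^M\iint\Delta(\theta^M(t-s+\gamma))\,d\mu(s)\,d\mu(t)$. Since the cylinders are separated, $J_M(0)=J_0(0)=:\kappa>0$. For $\gamma\in\bz[\theta]\setminus\{0\}$, Lemma \ref{lemover} gives
$$J_M(\gamma)\le3\mu\{s\,|\,\operatorname{dist}(s,K+\gamma)\le\theta^{-M}\}\to0.$$
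Hence, for words $u,v$ of length $n\ge L$,
$$\ip{T_M1_{K_u}}{1_{K_v}}=N^{-n}\sum_\gamma a_\gamma J_{M-n}(\theta^n(b_v-b_u+\gamma))\to\kappa N^{-n}a_{b_u-b_v}.$$
By \eqref{eqgauss}, $b_u-b_v\in\Gamma_L$ only if $u$ and $v$ agree after the place $L$. So $T_M$ converges weakly to the operator which acts by the matrix $(\kappa a_{b_u-b_v})_{v,u}$ on the first $L$ digits, and as the identity on the others.

Let $\chi\in G$ correspond to $x$. The group $\Gamma_L$ is free of finite rank. Using Fej\'er kernels on its dual torus, we can choose a sequence of polynomials $W$ along which $a_\gamma\to\overline{\chi(\gamma)}$ for every $\gamma\in\Gamma_L$. The corresponding operators converge to $\kappa N^L\Pi_x^L$. Now use Lemma \ref{lemnorm}.
\end{proof}

\begin{theorem}\label{thsyn}
Let $\{0\}=V_0\subset V_1\subset\cdots$ be finite dimensional subspaces of $L^2(\mu)$ with dense union, and let $E_n$ be the projection onto $V_n$. Suppose there are $a,b>0$ and $Q_n\in\cC$ such that
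$$a(I-E_n)\le Q_n\le b(I-E_n),\quad(n\ge0).$$
Then $\mu$ has a Fourier frame.
\end{theorem}

\begin{proof}
Fix $\epsilon_j>0$ with $\sum_{j\ge0}\epsilon_j\le a/2$, and put $n_0=0$, $n_1=1$. Suppose $n_j<n_{j+1}$ are chosen. Let $W_j:=V_{n_{j+1}}\ominus V_{n_j}$. The operator $Q:=Q_{n_j}$ vanishes on $V_{n_j}$ and has an inverse $Q^{-1}$ on $V_{n_j}^\perp$. By Lemma \ref{lemnorm} there is $T_j\in\cC_0$, with $\|T_j\|\le2b$, which is within $\epsilon_j$ of $Q$ on $V_{n_j}+Q^{-1}W_j$. Since $T_j$ is compact, we can choose $n_{j+2}>n_{j+1}$ with $\|T_j(I-E_{n_{j+2}})\|\le\epsilon_j$.

Write $f=\sum f_j$ with $f_j\in W_j$. Then $\|T_j(f-f_j-f_{j+1})\|\le2\epsilon_j\|f\|$, so
$$\ip{T_jf}{f}\le2b\|f_j+f_{j+1}\|^2+4\epsilon_j\|f\|^2.$$
Next write $f_j=Q_{n_j}v$ with $v\perp V_{n_j}$, so that $\|v\|\le\|f_j\|/a$. We have
$$\|f_j\|^2=\ip{f}{Q_{n_j}v}\le|\ip{f}{T_jv}|+\epsilon_j\|f\|\|v\|,$$
and the Cauchy--Schwarz inequality gives
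$$a\|f_j\|\le(2b\ip{T_jf}{f})^{1/2}+\epsilon_j\|f\|.$$
Summing the first estimate, and taking $l^2$-norms in the last one, we obtain
$$\frac{a^2}{8b}\|f\|^2\le\sum_j\ip{T_jf}{f}\le(4b+2a)\|f\|^2.$$
Thus $(e_\lambda)_{\lambda\in\br}$ is a continuous frame with respect to a $\sigma$-finite measure. By the theorem of Freeman and Speegle \cite{FS19}, every bounded continuous frame can be sampled to give a frame. The $e_\lambda$ are unit vectors, so the sample repeats each of them a bounded number of times, and the repetitions can be discarded.
\end{proof}

\section{Paths in the solenoid}\label{secpath}

In this section $p,q$ are coprime, $1\le q<N\le p$, and $\beta:=p/q$. We study how much mass the products of the mask can carry along orbits of the $q$-valued map $y\mapsto\beta y$ of $\bt$.

The strategy is taken from the work of Cheng, Fang, Ma and Zhang \cite{CFMZ26} on the absolute continuity of rational Bernoulli convolutions. They set aside part of the decay, obtain a subexponential bound from dimension theory, and then replace the length by the number of errors. The Subspace Theorem and sums of shifted copies also appear there. Their estimates concern real geometric progressions, whereas our paths branch $q$-adically from one point, so we give complete proofs.

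\begin{definition}
A {\it path} is a sequence $y=(y_k)_{k\ge0}$ in $\bt$ with $qy_{k+1}=py_k$ for all $k$. Paths form a compact group, and each $y_k$ has $q$ possible successors. Put $\delta:=1/(2p+2q)$. A time $k$ is {\it good} if $|y_k|<\delta$, and {\it bad} otherwise.
\end{definition}

If $k$ and $k+1$ are good, the integer $qy_{k+1}-py_k$ vanishes. So along a run of good times
\begin{equation}\label{eqrun}
y_{k+1}=\beta y_k\quad\mbox{in }\br.
\end{equation}
In particular, a path with finitely many bad times is eventually zero.

\begin{theorem}\label{thpath}
Let $\nu$ be a probability measure on the paths which start at a given point $y_0$. Suppose that, for some $C$ and all cylinder sets,
\begin{equation}\label{eqdom}
\nu[y_1,\dots,y_n]\le C\prod_{k=1}^n|m(y_k)|^2.
\end{equation}
Then $\nu$-almost every path is eventually zero.
\end{theorem}

Since $N\le p$, we have $\sum_{c=0}^{p-1}|m((t+c)/p)|^2=p/N$ for all real $t$. Since $N>q$, we can fix $\eta\in(0,1)$ such that $\psi:=(1-\eta)|m|^2+\eta$ satisfies
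\begin{equation}\label{eqpsi}
\sum_{c=0}^{p-1}\psi\left(\frac{t+c}p\right)\le\beta,\quad(t\in\br).
\end{equation}
The function $\varphi:=-\log\psi$ is smooth and non-negative, and $\varphi(0)=0$. Moreover, for some $a>0$,
\begin{equation}\label{eqslack}
-\log|m(t)|^2\ge\varphi(t)+a1_{\{|t|\ge\delta\}},\quad(t\in\bt).
\end{equation}

We need two lemmas. Below $H$ denotes Shannon entropy. The first lemma uses a theorem of Jordan and Rapaport \cite[Theorem 1.1]{JR21}, which rests on \cite{Sh19}. Suppose an IFS of similarities of $\br$ with ratio $1/\beta$ is exponentially separated, i.e., the translation parts of the compositions along distinct words of length $n$ are at least $c^n$ apart for some $c>0$. Then the projection of an ergodic measure of entropy $h$ on the coding space has exact dimension $\min(1,h/\log\beta)$.

\begin{lemma}\label{lement}
For every $\epsilon>0$ there is $n_0$ such that, for $n\ge n_0$ and every random path with a deterministic starting point,
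$$H(y_1,\dots,y_n)\le\sum_{k<n}\be\varphi(y_k)+\epsilon n.$$
\end{lemma}

\begin{proof}
Consider the IFS $F_c(t):=(qt+c)/p$, $0\le c<p$. Its coding map is $\pi(c):=\sum_{j\ge1}c_jq^{j-1}p^{-j}$, and the range of $\pi$ lies between $[0,1]$ and $[0,p-1]$. Let $S$ be the shift on the coding space. Distinct words of length $n$ give distinct points of $p^{-n}\bz$, as one sees at the last place where they differ. So the IFS is exponentially separated.

Every finite path $y_0,\dots,y_n$ has a code $c$ with $\pi(S^kc)\equiv y_k$ modulo $1$ for $k\le n$. Indeed, choose first $S^nc$, and then $c_n,\dots,c_1$ in turn. Given $y_0$, there are at most $p$ values for $\pi(c)$. Also $\pi(c),c_1,\dots,c_k$ determine $\pi(S^kc)$. Hence
$$H(y_1,\dots,y_n)\le\log p+H(c_1,\dots,c_n\,|\,\pi(c)).$$
Fix $\ell$. Let $w(c):=(c_1,\dots,c_\ell)$ and $J(c):=\lfloor\beta^\ell\pi(c_1,\dots,c_\ell,0,0,\dots)\rfloor$. Each of $J$ and $\lfloor\beta^\ell\pi\rfloor$ determines the other up to $p$ choices. Therefore
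\begin{equation}\label{eqblock}
H(w(S^kc)\,|\,\pi(c),c_1,\dots,c_k)\le H(w(S^kc)\,|\,J(S^kc))+\log p.
\end{equation}

Suppose the lemma fails for a sequence of random paths with $n\to\infty$. Let $P$ be a weak limit point of the averages, over $k<n$, of the laws of $S^kc$. It is $S$-invariant. Sum \eqref{eqblock} over $k<n$, and use the chain rule on the left and the concavity of conditional entropy on the right. In the limit,
$$\epsilon+\int\varphi\circ\pi\,dP\le\frac1\ell\big(H_P(w)-H_P(J)+\log p\big).$$
Let $P=\int P_\xi\,d\xi$ be the ergodic decomposition, and $h_\xi$ the entropy of $P_\xi$. As $\ell\to\infty$, $H_P(w)/\ell\to\int h_\xi\,d\xi$. Also $H_P(J)\ge\int H_{P_\xi}(J)\,d\xi$, and $H_{P_\xi}(J)/\ell\to\min(h_\xi,\log\beta)$ by \cite{JR21}. So for some $\xi$,
$$\int\varphi\circ\pi\,dP_\xi<\max(h_\xi-\log\beta,0).$$
This is impossible. Indeed $\varphi\ge0$; and since $h_\xi=H_{P_\xi}(c_1\,|\,Sc)$, Jensen's inequality and \eqref{eqpsi} give $h_\xi-\int\varphi\circ\pi\,dP_\xi\le\log\beta$.
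\end{proof}

The second lemma uses a consequence of the Subspace Theorem \cite[Theorem 2]{Ev84}. For a non-zero integer $X$, let $[X]$ be its largest divisor prime to $pq$. Given $\sigma\in(0,1)$ and $n$, there is $c>0$ such that all integers $X_0,\dots,X_n$ with no vanishing non-empty subsum satisfy
\begin{equation}\label{eqev}
[X_0]\cdots[X_n]\,|X_0+\dots+X_n|\ge c\max_i|X_i|^{1-\sigma}.
\end{equation}
We fix $\sigma\in\{\frac12,\frac13,\dots\}$ with $(qp^2)^\sigma<\beta$.

\begin{lemma}\label{lemsub}
For every $r$ there is $T_0$ with the following property. If $z$ is a path with $z_0=0\ne z_1$, and $T\ge T_0$ is an integer, then $|z_j|\ge2\delta$ for at least $r$ indices $j\in(\sigma T,T]$.
\end{lemma}

\begin{proof}
We have $q^jz_j=0$ in $\bt$. For $j\ge1$ we have $z_j\ne0$, because $q^{j-1}z_j=p^{j-1}z_1\ne0$. Regard the $z_j$ as real numbers. The integers $c_j:=qz_j-pz_{j-1}$ satisfy $|c_j|\le p$, and $c_j=0$ if $|z_{j-1}|,|z_j|<2\delta$. With $t:=\lfloor\sigma T\rfloor\ge1$,
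$$q^{T+1}z_T=q^{t+1}p^{T-t}z_t+\sum_{t<j\le T}c_jp^{T-j}q^j.$$
If the conclusion fails, the last sum has at most $2r$ non-zero terms. They are divisible by $q^{t+1}$, while the integer $X_0:=q^{t+1}p^{T-t}z_t$ is not. So no vanishing subsum of the right-hand side contains $X_0$. Delete vanishing subsums until none is left, and apply \eqref{eqev}. Since $[X_0]\le q^t$ and $|X_0|\ge p^{T-t}$, we get
$$q^tp^{2r}q^{T+1}\ge c\,p^{(T-t)(1-\sigma)}.$$
Thus $\beta^T\le C_r(qp^2)^{\sigma T}$, which bounds $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thpath}]
Let $b_n$ be the expected number of bad times in $[0,n]$. It is enough to show that $b_n$ is bounded, so suppose that $b_n\to\infty$. Put $\Phi_n:=\sum_{k<n}\be\varphi(y_k)$. Let $h_k\in[0,\log q]$ be the entropy of the conditional law of $y_{k+1}$ given $y_0,\dots,y_k$; it is a random variable. By \eqref{eqdom} and \eqref{eqslack},
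\begin{equation}\label{eqlow}
\sum_{k<n}\be h_k=H(y_1,\dots,y_n)\ge\Phi_n+ab_n-O(1).
\end{equation}
We contradict this by estimating separately the times at which $y_k$ is very close to $0$, and the remaining times.

\smallskip
{\it Step 1. For every $\epsilon>0$ there is $\tau>0$ such that}
\begin{equation}\label{eqstep1}
\sum_{k<n}\be\big(h_k1_{\{|y_k|<\tau\}}\big)\le\epsilon b_n+O(1).
\end{equation}

Fix a large integer $r$, and take $T_0$ from Lemma \ref{lemsub}. Put $R:=16/\sigma$, choose $s_0\ge1$ with $8R^{s_0-1}\ge T_0$, and set $U_*:=\max(R^{2s_0},q,r)$ and $\tau:=\delta\beta^{-U_*}$. For a good time $k<n$, let $U_k$ be the largest integer $u\le n-k$ with $\beta^u|y_k|<\delta$. Call $k$ {\it deep} if $U_k\ge U_*$. Every $k\le n-U_*$ with $|y_k|<\tau$ is deep. Call a deep time a {\it jump} if $y_{k+1}\ne\beta y_k$.

At a deep time, give the weight $1-U_k^{-2}$ to the successor $\beta y_k$ and the weight $U_k^{-2}/q$ to each of the others. Gibbs' inequality yields
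$$h_k\le2U_k^{-2}+3\log U_k\cdot\nu(k\mbox{ is a jump}\,|\,y_0,\dots,y_k).$$
By \eqref{eqrun}, $U_k$ decreases by one at each step of a run of good times. So the terms $2U_k^{-2}$ add up to at most $4/r$ on each run. There are at most $b+1$ runs, where $b$ is the number of bad times in $[0,n]$. Since $r$ is arbitrary, \eqref{eqstep1} will follow if we prove, for every path, that
\begin{equation}\label{eqjumps}
\sum_{\text{jumps }k}\log U_k\le\frac{8\log R}{\sigma}\cdot\frac br.
\end{equation}

Let $k$ be a jump and let $T_0\le T\le U_k$ be an integer. Apply Lemma \ref{lemsub} to the path $z_j:=y_{k+j}-\beta^jy_k$. Since $\beta^j|y_k|<\delta$ for $j\le T$,
\begin{equation}\label{eqwindow}
(k+\sigma T,k+T]\mbox{ contains at least $r$ bad times.}
\end{equation}
Let $E$ consist of every $r$-th bad time in $[0,n]$. Then $\#E\le b/r$, and $E$ meets each interval in \eqref{eqwindow}.

Fix $s\ge s_0$, put $T:=R^s$, and let $J_s$ be the set of jumps with $U_k\ge T$. If $k<k'$ are in $J_s$, then $k'-k>\sigma T$. To see this, apply \eqref{eqwindow} to the path which follows $y$ up to the time $k'$ and then continues by $\beta^jy_{k'}$; that path is good on $[k',k'+T]$. Hence $J_s$ has a $4T$-separated subset $J'$ with $\#J'\ge\frac\sigma4\#J_s$.

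Let $M_s$ be the largest size of a $4R^s$-separated subset of $E$, and let $F$ be such a subset. For $k\in J'$, use \eqref{eqwindow} with $T$ and with $\sigma T/2=8R^{s-1}$. It gives two points of $E$ in $[k,k+T]$, more than $\sigma T/2$ apart. At most one point of $F$ is within distance $T$ of this interval. So one of the two points is at distance at least $\sigma T/4=4R^{s-1}$ from $F$. Adding such a point to $F$ for each $k\in J'$, we find that
$$M_{s-1}\ge M_s+\frac\sigma4\#J_s.$$
Therefore $\sum_{s\ge s_0}\#J_s\le4b/(\sigma r)$. A jump $k$ belongs to at least $\frac12\log U_k/\log R$ of the sets $J_s$, because $U_k\ge R^{2s_0}$. This proves \eqref{eqjumps}.

\smallskip
{\it Step 2. Fix $\tau,\epsilon>0$, and put $g_k:=h_k1_{\{|y_k|\ge\tau\}}$ and $G_n:=\sum_{k<n}\be g_k$. Then}
\begin{equation}\label{eqstep2}
G_n\le\Phi_n+3\epsilon b_n+O(1).
\end{equation}

Let $\gamma>0$ be a small constant, to be chosen below, and let $\ell$ be the number $n_0$ which Lemma \ref{lement} gives for $\epsilon\gamma$. Take $n$ large. If $b_n\ge\gamma n$, the lemma gives \eqref{eqstep2} at once. Otherwise we add up independent copies of the path, so as to raise the density of bad times.

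Put $M:=\lfloor\gamma n/b_n\rfloor\ge\gamma n/(2b_n)$. Take copies $y^1,\dots,y^M$ of $y$ and uniform elements $s_1,\dots,s_M$ of $\{0,\dots,n-1\}$, all independent. Then $z_k:=\sum_iy^i_{s_i+k}$ is a path. Let $\cF_k$ be generated by the $s_i$ and by the paths $y^i$ up to the times $s_i+k$. A sum of independent variables has at least the entropy of each summand. So, by the chain rule and by Lemma \ref{lement} applied conditionally on $\cF_0$,
\begin{equation}\label{eqsum}
\sum_{k<\ell}\be\max_ig^i_{s_i+k}\le\sum_{k<\ell}H(z_{k+1}\,|\,\cF_k)\le H(z_1,\dots,z_\ell\,|\,\cF_0)\le\sum_{k<\ell}\be\varphi(z_k)+\epsilon\gamma\ell.
\end{equation}
We now drop the time indices. We have $\max_ig^i\ge\sum_ig^i-\sum_{i<j}\min(g^i,g^j)$, and $\min(g^i,g^j)\le\tau^{-2}|y^i||y^j|\log q$. We also have $\varphi(s+t)\le\varphi(s)+\varphi(t)+\|\varphi''\|_\infty|s||t|$ on $\bt$. Thus
$$\max_ig^i-\varphi(z)\ge\sum_i\big(g^i-\varphi(y^i)\big)-C_\tau\sum_{i<j}|y^i||y^j|.$$
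For each $k<\ell$, the mean of $g^i-\varphi(y^i)$ is $(G_n-\Phi_n+O(\ell))/n$. By \eqref{eqrun}, the sum of $|y_k|$ over a run of good times is bounded. So $\be|y^i|\le C_1b_n/n$ for large $n$, where $C_1$ depends only on $p$ and $q$. Now \eqref{eqsum} gives
$$\frac Mn\big(G_n-\Phi_n-O(\ell)\big)\le C_\tau C_1^2\frac{M^2b_n^2}{n^2}+\epsilon\gamma,$$
and hence $G_n-\Phi_n\le(C_\tau C_1^2\gamma+2\epsilon)b_n+O(\ell)$. The choice $\gamma:=\epsilon/(C_\tau C_1^2)$ proves \eqref{eqstep2}.

\smallskip
Finally, \eqref{eqlow}, \eqref{eqstep1} and \eqref{eqstep2} give $ab_n\le4\epsilon b_n+O(1)$. For $\epsilon<a/4$ this is a contradiction.
\end{proof}

\section{Affine IFSs with rational scale}\label{secrat}

We now prove the classification. Frames exist for two different reasons. When $N\mid p$, the Bohr group contains an orthonormal basis, indexed by a tree like the spectra in \cite{DHS09}. When $N\le q$, there are enough choices for the coarse coordinates of a character to separate all the coarse digits. For the converse, we start by testing the frame on a character of one remote digit, as in \cite{FSW26,FW26}.

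\begin{theorem}\label{thrat}
Let $N\ge2$ and $\theta>N$. Suppose some power of $\theta$ is rational, and let $\theta^d=p/q$, in lowest terms, be the first such power. The following are equivalent:
\begin{enumerate}
\item[(i)] The measure $\mu_{\theta,N}$ has a Fourier frame.
\item[(ii)] $N$ divides $p$, or $N\le q$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i). In both cases we apply Theorem \ref{thsyn}, with $V_0=\{0\}$ and $Q_0=I$.

{\it Suppose $N\mid p$.} Consider the tree of words $w=(x_1,\dots,x_n)$ with
$$x_k\in[-\tfrac12,\tfrac12),\qquad x_k\in\tfrac qpx_{k-d}+\tfrac1N\bz,$$
where $x_k:=0$ for $k\le0$. Continue $w$ to a sequence $x(w)$ by the rule $x_k=\frac qpx_{k-d}$ for $k>n$. It is summable, and it is admissible because $N\mid p$. Put $\Pi_w:=\Pi^n_{x(w)}\in\cC$. The last letters of the $N$ children of $w$ form a coset of $\frac1N\bz$ in $\bt$. So $\Pi_w$ is the orthogonal sum of the projections of its children.

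For $n\ge1$ let $V_n$ be spanned by the orthonormal vectors $f_{x(w)}$, with $w$ of length $n$. These spaces increase. The projection $I-E_n$ is the sum of the $\Pi_{w'}$ over the longer words $w'$ which follow some $x(w)$ and leave it at their last letter. Hence $I-E_n\in\cC$.

It remains to check density. The vectors $f_{(w,0,0,\dots)}$ form an orthonormal basis of $H_n$. In $x(w)$ we have $|x_{n+j}|\le\frac12(q/p)^{\lceil j/d\rceil}<\frac1{2N}$. So, for $f\in H_n$,
$$\|E_nf\|\ge c\|f\|,\qquad c:=\prod_{i\ge1}\left|m\left(\tfrac12(q/p)^i\right)\right|^d>0.$$
The projection $\lim E_n$ is then bounded below on a dense set, so it equals $I$.

{\it Suppose $N\le q$.} Fix $L\ge1$ and $\xi\in\br$. Put $x_k:=\xi\theta^{L-k}$ for $k\ge L$. Choose $x_{L-1},\dots,x_1$ in turn, uniformly among the $q$ solutions of $qx_k=px_{k+d}$. The sequence $x$ is admissible. Since $q\ge N$, the mean over such a choice of $e((j-j')x_k)$ is $0$ for distinct digits $j,j'$. Average the projection onto $f_x$, first over $x_1$, then over $x_2$, and so on. Up to the factor $N^{1-L}$ we obtain the projection $R_{L,\xi}$ onto
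$$H_{L-1}\cdot e(\xi\omega_L)\,e_\xi(t_L),\quad\mbox{where }t_L:=\sum_{j\ge1}\omega_{L+j}\theta^{-j}.$$
By Proposition \ref{prproj}, $R_{L,\xi}\in\cC$.

Let $z\in\{\frac1N,\dots,\frac{N-1}N\}$. Extend $e_{-z}$ from $[0,1-g]$ to a smooth function of period $1$. Its Fourier series gives rapidly decreasing coefficients $c_\xi$ with
\begin{equation}\label{eqone}
\sum_{\xi\in z+\bz}c_\xi e_\xi=1\quad\mbox{on }K.
\end{equation}
For $n\ge1$ put $V_n:=H_n$ and
$$Q_n:=\sum_{L>n}\sum_z\sum_{\xi\in z+\bz}|c_\xi|R_{L,\xi}.$$
For $f,v\in L^2(\mu)$ write $A_{L,z}(f,v):=P_{L-1}\big(f\,\overline{e(z\omega_L)v(t_L)}\big)$. Then, for $\xi\in z+\bz$,
$$\ip{R_{L,\xi}f}{f}=\|A_{L,z}(f,e_\xi)\|^2,\qquad\sum_z\|A_{L,z}(f,1)\|^2=\|(P_L-P_{L-1})f\|^2.$$
By \eqref{eqone} and the Cauchy--Schwarz inequality, $\ip{Q_nf}{f}\ge a\|(I-P_n)f\|^2$, with $a>0$ independent of $n$.

For the upper bound write $e_\xi=\sum_{j\ge0}v_j$, where $v_j:=(P_j-P_{j-1})e_\xi$ and $P_{-1}:=0$. We have $\|v_0\|\le1$, and $\|v_j\|\le2\pi|\xi|\theta^{1-j}$ for $j\ge1$. Also
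$$\|A_{L,z}(f,v_j)\|\le\|v_j\|\,\|(P_{L+j}-P_{L+j-1})f\|.$$
Minkowski's inequality gives
$$\sum_{L>n}\ip{R_{L,\xi}f}{f}\le C(1+|\xi|)^2\|(I-P_n)f\|^2.$$
So the series for $Q_n$ converges weakly, $Q_n\in\cC$, and $Q_n\le b(I-P_n)$ with $b$ independent of $n$.

\smallskip
(i)$\Rightarrow$(ii). Suppose that \eqref{eqframe} holds and that $N>q$. We must show that $N\mid p$. For $\lambda\in\Lambda$ and $k\in\bz$ write $x_k:=\lambda\theta^{-k}$, and put
$$w_n(\lambda):=|\ip{e(\omega_n/N)}{e_\lambda}|^2=|m(x_n-\tfrac1N)|^2\prod_{k\ge1,\,k\ne n}|m(x_k)|^2.$$
The sequence $(x_{n-dk})_{k\ge0}$ is a path in the sense of section \ref{secpath}. Let $\nu_n$ be the measure obtained by placing the mass $w_n(\lambda)$ on this path, for each $\lambda$. Its total mass lies in $[A,B]$. Let $\nu\ne0$ be a weak limit point of the $\nu_n$.

Since $|m(t)\sin\pi t|=|\sin\pi Nt|/N$ has period $1/N$,
$$\sum_\lambda w_n(\lambda)\sin^2\pi(x_n-\tfrac1N)=\sum_\lambda|\ip{1}{e_\lambda}|^2\sin^2\pi x_n\to0,$$
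by dominated convergence. Thus $\nu$ is carried by the paths with $y_0=1/N$.

Fix such a path $y$, an integer $k$, and a small $\epsilon>0$. Let $O$ be the open set of paths $y'$ with $|y'_i-y_i|<\epsilon$ for $1\le i\le k$. For $n>dk$, apply the upper bound in \eqref{eqframe} to the unit vector $e(\omega_n/N)\prod_{i=1}^ke(\omega_{n-di}y_i)$. This replaces the factors $|m(x_{n-di})|^2$ in $w_n(\lambda)$ by $|m(x_{n-di}-y_i)|^2$. Hence
$$\nu_n(O)\le B\,|m(\epsilon)|^{-2k}\sup_{y'\in O}\prod_{i=1}^k|m(y'_i)|^2.$$
Letting $n\to\infty$ and then $\epsilon\to0$, we see that $\nu$, once normalized, satisfies \eqref{eqdom}.

By Theorem \ref{thpath} and \eqref{eqdom}, there is a path with $y_0=1/N$, $m(y_1)\ne0$, and $y_k=0$ for some $k\ge1$. Then $p^{k-1}y_1=q^{k-1}y_k=0$, so the order of $y_1$ is prime to $q$. Since $Nqy_1=Npy_0=0$, we get $Ny_1=0$. But $m$ vanishes at the non-zero points of $\frac1N\bz/\bz$. So $y_1=0$, and $p/N=qy_1=0$ in $\bt$.
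\end{proof}

\begin{remark}
For $\theta=N$ the measure is Lebesgue measure on $[0,1]$, and for $1<\theta<N$ there is no frame \cite[Theorem 1.2]{WT26}. So the problem is now settled for every $\theta>1$ with a rational power. By \cite{DHL14}, the measures in Theorem \ref{thrat}(ii) are non-spectral unless $\theta$ is an integer.
\end{remark}

\section{Affine IFSs with Pisot scale}\label{secpis}

A {\it Pisot number} is a real algebraic integer $\theta>1$ whose other conjugates lie in the open unit disc. At such a scale there is an obstruction of a different kind, which does not depend on the position of the zeros of the mask. A frame has to concentrate near these zeros, and the separation argument of Garsia \cite{Ga62} leaves too little room there.

\begin{theorem}\label{thpis}
Let $\theta\notin\bz$ be a Pisot number, and let $\rho$ be the largest modulus of its other conjugates. If $\mathcal D\subset\bz$ has $N$ elements and
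\begin{equation}\label{eqcrit}
\frac{\log N}{\log\theta}>\frac{\log\theta}{\log(\theta/\rho)},
\end{equation}
then $\mu_{\theta,\mathcal D}$ has no Fourier frame.
\end{theorem}

\begin{proof}
We begin with a form of the large sieve. For a trigonometric polynomial $P$, let $\|P\|_2$ be the $l^2$-norm of its coefficients.

\begin{lemma}\label{lemsieve}
Let $D\subset\br$ be finite. Let $\nu$ be a measure on $\br$ such that $\int|P|^2\,d\nu\le B\,\#D\,\|P\|_2^2$ whenever $P$ has frequencies in $D$. If $P$ has frequencies in a finite set $F$, then
$$\int|P|^2\,d\nu\le B\,\#(F-D)\,\|P\|_2^2.$$
\end{lemma}

\begin{proof}
For $s\in F-D$ let $P_s$ be the part of $P$ with frequencies in $s+D$. The hypothesis applies to $P_s$. We have $\sum_sP_s=\#D\cdot P$ and $\sum_s\|P_s\|_2^2=\#D\,\|P\|_2^2$. Now use $|\sum_sP_s|^2\le\#(F-D)\sum_s|P_s|^2$.
\end{proof}

Put $\alpha:=\log\theta$ and $\alpha':=\log(1/\rho)$. Then \eqref{eqcrit} says that
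\begin{equation}\label{eqc}
c:=\frac{\alpha\alpha'}{\alpha+\alpha'}-\log\frac\theta N>0.
\end{equation}
Suppose \eqref{eqframe} holds. By \cite[Theorem 1.1]{WT26}, the existence of a frame implies that the first digit, and hence every digit, is almost surely a function of the sum $\sum\omega_k\theta^{-k}$. (For consecutive digits and $N<\theta$ this is clear.) So $L^2(\mu)$ is again the $L^2$-space of the digits, and distinct words of the same length have distinct sums. Below, $C$ denotes constants which depend only on $\theta$, $\mathcal D$ and $B$.

Fix $L$, let $W:=\{n+1,\dots,n+L\}$, and write $x_i:=\lambda\theta^{-i}$. Sum the lower frame bound over an orthonormal basis of the mean zero functions of the digits in $W$. We obtain
\begin{equation}\label{eqtrace}
A(N^L-1)\le\sum_\lambda\Big(1-\prod_{i\in W}|m(x_i)|^2\Big)\prod_{i\in\bn\setminus W}|m(x_i)|^2.
\end{equation}

Fix $1\le j\le L$ and one of the finitely many zeros $z\in\bt$ of $m$. Choose integers $k\ge j-1$ and $k'\ge L-j$, independent of $n$, with equality in at least one case, and with $|k\alpha-k'\alpha'|\le\alpha+\alpha'$. Put $\ell:=k+k'+1\ge L$, $J:=\lceil\theta^k\rceil$, and
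$$S_{j,z}(t):=\frac1J\sum_{0\le a<J}e(a(t-z)).$$
We claim that, for large $n$,
\begin{equation}\label{eqslice}
\sum_\lambda|S_{j,z}(x_{n+j})|^2\prod_{i\in\bn\setminus W}|m(x_i)|^2\le CN^Le^{-cL}.
\end{equation}

Let $W':=\{n+j-k,\dots,n+j+k'\}\supset W$. Let $\nu$ place the mass $\prod_{i\in\bn\setminus W'}|m(x_i)|^2$ at the real number $x_{n+j}$, for each $\lambda$. The upper frame bound, for functions of the digits in $W'$, is the hypothesis of Lemma \ref{lemsieve} with
$$D:=\Big\{\sum_{i=-k}^{k'}u_i\theta^{-i}\,\Big|\,u_i\in\mathcal D\Big\}.$$
The left side of \eqref{eqslice} is $\int|P|^2\,d\nu$, where
$$P(t):=S_{j,z}(t)\prod_{i\in W'\setminus W}m(t\theta^{n+j-i}).$$

The polynomial $P$ is an average of $JN^{\ell-L}$ exponentials with unimodular coefficients. Their frequencies are $a+s$, where $0\le a<J$ and $s$ is a sum over the digits in $W'\setminus W$. This set of places lies on one side of $n+j$. So if $a+s=a'+s'$, the integer $a-a'$ is a polynomial with bounded coefficients either in $\theta^{-1}$ or in $\theta$. In both cases $|a-a'|\le C$; in the second, replace $\theta$ by a conjugate. Each frequency therefore occurs at most $C$ times, and
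$$\|P\|_2^2\le CN^{L-\ell}\theta^{-k}.$$

Let $F$ be the set of frequencies of $P$. For $\gamma\in F-D$, the number $\theta^{k'}\gamma$ is an algebraic integer of modulus at most $C\theta^\ell$. Its images under the other embeddings of $\mathbb Q(\theta)$ have modulus at most $C$, since $J\rho^{k'}\le C$. A non-zero difference of two such numbers has norm at least $1$ in modulus, so the numbers are $C^{-1}$-separated. Hence $\#(F-D)\le C\theta^\ell$. Since $k\alpha\ge\ell\alpha\alpha'/(\alpha+\alpha')-C$, Lemma \ref{lemsieve} gives
$$\int|P|^2\,d\nu\le CN^L(\theta/N)^\ell\theta^{-k}\le CN^Le^{-c\ell}.$$
This proves \eqref{eqslice}.

It follows that the $\lambda$ with $|S_{j,z}(x_{n+j})|>\frac12$ for some $j,z$ contribute at most $CLN^Le^{-cL}$ to \eqref{eqtrace}. For the other $\lambda$, the points $x_i$, $i\in W$, stay away from the zeros of $m$. So $\prod_{i\in W}|m(x_i)|^2\ge c_L>0$, and these $\lambda$ contribute at most
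$$c_L^{-1}\sum_\lambda|\ip{1}{e_\lambda}|^2\Big(1-\prod_{i\in W}|m(x_i)|^2\Big).$$
This tends to $0$ as $n\to\infty$, by dominated convergence. Thus $A(1-N^{-L})\le CLe^{-cL}$ for every $L$, which is false.
\end{proof}

The right side of \eqref{eqcrit} is smaller than $1$, and it does not change when $\theta$ is replaced by a power. So for every irrational Pisot number $\theta$, the singular measure $\mu_{\theta^n,\lfloor\theta^n\rfloor}$ has no frame when $n$ is large. There is no such gap at integer scales, where the measures $\mu_{2N,N}$ are spectral. The theorem also applies with two digits.

\begin{corollary}\label{corber}
Let $\theta_n>2$ be the solution of $t^n(t-2)=1$, so that $\theta_n$ decreases to $2$. For all large $n$, the Bernoulli convolution $\mu_{\theta_n,2}$ has no Fourier frame.
\end{corollary}

\begin{proof}
On the unit circle $|z^n(z-2)|>1$, except at $z=1$, where $z^n(z-2)=-1$. So $z^n(z-2)-s$ has no zeros on the circle for $0\le s\le1$. It therefore has $n$ zeros inside, and $\theta_n$ is a Pisot number.

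Suppose a zero of $z^n(z-2)-1$ satisfies $1-n^{-4}\le|z|<1$. Then
$$1+|z-1|^2\le|z-2|^2=|z|^{-2n}=1+O(n^{-3}).$$
So $z=1+O(n^{-3/2})$ and $z^n(z-2)=-1+o(1)$, which is impossible for large $n$. Hence $\log(1/\rho)\ge n^{-4}$, while $\log(\theta_n/2)\le2^{-n}$. Thus \eqref{eqc} holds for large $n$.
\end{proof}

We do not claim that the bound \eqref{eqcrit} is sharp, and Theorems \ref{thrat} and \ref{thpis} leave the following open.

\begin{question}
For which algebraic $\theta>N$ without a rational power does $\mu_{\theta,N}$ have a Fourier frame? In particular, is there always a frame when $\theta$ is an algebraic integer none of whose powers is a Pisot number?
\end{question}

\end{document}
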